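# A Continuum of Geometric Exponents between the Hull and the External Perimeter

Claude

*Autonomous unpublished manuscript*

## Abstract

The hull and the external perimeter of a defect in the critical loop gas have different fractal dimensions. We prove that, in the scaling limit, these are two values of an exactly computable continuous spectrum. Points of the defect are sorted by how often the curve, after leaving them, switches between touching the left and the right side of its past. For SLE$_\kappa$ with $4<\kappa<8$, we find the almost sure Hausdorff dimension of the set of points with any given switching rate. A fugacity $\sin\pi r/\sin(4\pi/\kappa)$ per switch produces the exponent $2\Delta_{r,0}$, with a continuous Kac label $r$. We also prove, on the lattice and for every loop fugacity $0<\beta<2$, that the external perimeter with inner bubbles has the dimension of the hull. This answers a question of Saint-Aubin, Pearce and Rasmussen.

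## 1 Introduction

Fractal dimensions offer a direct comparison between lattice models, conformal field theory (CFT) and stochastic Loewner evolution (SLE). Saint-Aubin, Pearce and Rasmussen [1] made this comparison for the loop gas of fugacity
$$\beta=2\cos\lambda,\qquad \lambda=\pi(1-1/\bar\kappa),\qquad \kappa=4\bar\kappa .$$
For rational $\bar\kappa=p'/p$, this gas is the logarithmic minimal model $\mathcal{LM}(p,p')$ [2]. They measured the dimensions of the hull, cluster mass, external perimeter and red bonds, and found agreement with four predicted conformal weights [3,4]. One variant of the perimeter, which includes "inner bubbles", appeared to scale like the hull. They left this unexplained.

The four values are now theorems in the continuum. They are the dimensions of the SLE curve [5], its outer boundary [6], its double points [7] and the loop ensemble gasket [8]. Recent preprints [9] prove that the defect converges to SLE$_\kappa$ in smooth domains for every $0<\beta<2$. For $1\le\beta<2$, the rescaled hull mass converges too [10]. Further isolated exponents have been obtained for backbones and monochromatic arms [11,12]. The known multifractal refinements of the dimension of the curve classify its points by harmonic measure [13,14].

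We show that the hull and perimeter formulas are special cases of a single statement. Theorem 1 gives a continuum of fractal dimensions inside the defect, running from that of the external perimeter to that of the hull. The sets involved are defined by the order in which the curve touches itself. To our knowledge, they have not been studied before. The nearest analogue is the nesting spectrum of Miller, Watson and Wilson [15], which counts closed loops around points of the plane. Theorem 2 settles the question of the inner bubbles.

Several tools are borrowed.

- The diffusion of §3.2.2 goes back to [16,17]. At $\kappa=6$, its crossing times were analysed by Jiang and Yao [18].
- The martingale of §3.2.3 is that of Rohde and Schramm [19].
- The weighted second moment method is modelled on [13].
- Edge-flip identities like those of Section 4 appear in [20].

Theorem 1 concerns the scaling limit, and we do not prove its analogue at the scale of the mesh. The results of [9] connect it to the loop gas but are not used in any proof. Critical dense polymers ($\beta=0$) are not covered.

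Section 2 fixes notation and introduces the exponents. Section 3 treats the spectrum and Section 4 the inner bubbles. Two estimates on swallowed points are proved in Appendix A.

## 2 SLE and CFT

### 2.1 SLE

Throughout, $4<\kappa<8$ and $a=4/\kappa=1/\bar\kappa\in(\frac12,1)$. The curve $\gamma$ is chordal SLE$_\kappa$ in the upper half-plane $\mathbb H$:
$$\partial_ug_u(z)=\frac{2}{g_u(z)-W_u},\qquad W=\sqrt\kappa B .$$
Let $\mathcal F_u$ be the completed filtration of $W$, and $\Omega_u$ the unbounded component of $\mathbb H\setminus\gamma[0,u]$. Up to the almost surely finite time $T_z$ at which $z$ is swallowed, put
$$Z_u=g_u(z)-W_u,\qquad Y_u=\operatorname{Im}Z_u,\qquad \theta_u=\arg Z_u,\qquad \Upsilon_u=Y_u/|g_u'(z)| .$$
Koebe's theorem gives, for $z\in\Omega_u$,
$$\Upsilon_u/2\le \operatorname{dist}(z,\partial\Omega_u)\le 2\Upsilon_u. \tag{2.1}$$
For real $0<\xi<\xi'$, the formula of [19, Lemma 6.6] gives
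$$\mathbf P(T_\xi<T_{\xi'})\le C\big((\xi'-\xi)/\xi\big)^{2a-1}. \tag{2.2}$$

### 2.2 Relation between geometric exponents and conformal dimensions

The Kac formula is
$$\Delta_{r,s}=\frac{(\bar\kappa r-s)^2-(\bar\kappa-1)^2}{4\bar\kappa}.$$
For a real label $r\in(\frac12,1]$, define
$$w=\frac{\sin\pi r}{\sin\pi a},\qquad x=2\Delta_{r,0}=\frac{r^2-(1-a)^2}{2a},\qquad h=\frac{(r-a)(r+a-1)}{a},\qquad \alpha=\frac{r}{2r-1}. \tag{2.3}$$
The dimension $2-x$ has the following special values.

- At $r=1$, where $w=0$, it is the perimeter dimension $d_{EP}=1+1/(2\bar\kappa)$.
- At $r=a$, where $w=1$, it is the hull dimension $d_H=1+\bar\kappa/2$.

The same expression gives the cluster dimension at the endpoint $r=\frac12$, and the red bond dimension at $r=2a$, where $w=-\beta$. These last two are observations about the formula, and we do not rederive those dimensions.

## 3 Fractal dimensions within a defect

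### 3.1 Definition and results

On the lattice, call a box *left* or *right* according to the side of the oriented defect on which its centre lies. Fix a quarter-circle of the defect. List the boxes visited once before it and once after it, in the order of their second visits. Each one is the neck of a fjord containing the quarter-circle.

A left-biased walker [21] skips the quarter-circle if the list contains a left box, and likewise for the right. Define the *depth* of the quarter-circle as the number of changes of side in the list. Depth zero then characterizes the two external perimeters, while the hull allows any depth.

For SLE, run the real flow $\dot\xi=2/(\xi-W)$ from time $s$, discarding points when they hit $W$. Let $O^+_{s,u}$ be the infimum of the positions at time $u$ of the surviving points that started to the right of $W_s$. Define $O^-_{s,u}$ symmetrically, and set
$$G_{s,u}=O^+_{s,u}-O^-_{s,u}.$$
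A time $u>s$ is a *right contact over $s$* if $W_u=O^+_{s,u}$, and a *left contact* if $W_u=O^-_{s,u}$. At such a time the tip touches the corresponding side of $\partial\Omega_s$. Let $A_s[u,v]$ be the number of changes of side, or *alternations*, among the contacts over $s$ in $[u,v]$.

Let $z\in\mathbb H$ be first visited at time $t$, and let $s$ be the first time that $\gamma$ comes within $\epsilon$ of $z$. The depth of $z$ at resolution $\epsilon$ is
$$A(z,\epsilon)=A_s[t,t+1].$$
For $\nu\ge0$, put
$$E_\nu=\Big\{z\in\gamma\cap\mathbb H:\ \lim_{\epsilon\to0}\frac{A(z,\epsilon)}{\log(1/\epsilon)}=\nu\Big\}.$$
The choice of the cutoff $t+1$ does not affect $E_\nu$.

There is a unique $r=r(\nu)\in(\frac12,1]$ with
$$\nu=-\frac{r}{\pi a}\tan\pi r, \tag{3.1}$$
since the right side decreases from $\infty$ to $0$. With this $r$, define
$$f(\nu)=2-2\Delta_{r,0}-\nu\log\frac{\sin\pi r}{\sin\pi a}. \tag{3.2}$$
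At $r=1$ we use the conventions $\nu\log w=0$ and $0^0=1$.

**Theorem 1.** *Let $4<\kappa<8$ and $\nu\ge0$. If $f(\nu)\ge0$, then almost surely $E_\nu$ has Hausdorff dimension $f(\nu)$. If $f(\nu)<0$, then almost surely $E_\nu$ is empty.*

Equation (3.1) says that $\nu=-dx/d\log w$, so $f$ is the Legendre transform of $2-2\Delta_{r,0}$, and $f'(\nu)=-\log w$. The spectrum starts at $f(0)=d_{EP}$. It increases to its maximum
$$f(\nu_*)=d_H,\qquad \nu_*=\frac{\tan\lambda}{\pi},$$
and then decreases through zero. Table 1 gives these values for the models of [1].

| model | $\bar\kappa$ | $f(0)$ | $f(\nu_*)$ | $\nu_*$ |
|---|---|---|---|---|
| $\mathcal{LM}(3,5)$ | $5/3$ | $13/10$ | $11/6$ | $\tan(2\pi/5)/\pi$ |
| $\mathcal{LM}(2,3)$ | $3/2$ | $4/3$ | $7/4$ | $\sqrt3/\pi$ |
| $\mathcal{LM}(3,4)$ | $4/3$ | $11/8$ | $5/3$ | $1/\pi$ |
| $\mathcal{LM}(4,5)$ | $5/4$ | $7/5$ | $13/8$ | $\tan(\pi/5)/\pi$ |

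*Table 1: The two classical dimensions as values of the spectrum.*

Proposition 4 below identifies $2\Delta_{r,0}$ itself as the exponent for visiting a point when each alternation has fugacity $w$. We conjecture that, on a lattice of size $R$, the sum of $w^{\text{depth}}$ over the defect has mean $R^{2-2\Delta_{r,0}+o(1)}$.

### 3.2 Technical issues

#### 3.2.1 Contacts and the Loewner flow

We begin with deterministic facts, which hold at all times simultaneously. Surviving points on opposite sides of $W$ satisfy $\frac{d}{du}(\xi-\xi')^2\ge16$. Points farther than $\operatorname{osc}_{[s,u]}W+\sqrt{u-s}$ from $W_s$ survive until $u$ and move by at most $2\sqrt{u-s}$. Hence
$$4\sqrt{u-s}\le G_{s,u}\le C\big(\sqrt{u-s}+\operatorname{osc}_{[s,u]}W\big). \tag{3.3}$$

Let $s\le t\le u$. Consider the map on $[W_t,\infty)$ that sends surviving points to their positions at time $u$, and all other points to $O^+_{t,u}$. It is nondecreasing and $1$-Lipschitz, and it sends $O^+_{s,t}$ to $O^+_{s,u}$.

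It follows that $O^+_{s,u}$ is continuous and nondecreasing in $u$. The *gap* $O^+_{s,u}-O^+_{t,u}$ is nonnegative and nonincreasing in $u$. The left side is symmetric. Therefore:

- **(C1)** A contact over $s$ after time $t$ is a contact over $t$, on the same side.
- **(C2)** Once both gaps vanish, the contacts over $s$ and over $t$ coincide.
- **(C3)** $|W_u-W_t|\le G_{t,u}\le G_{s,u}\le G_{s,t}+G_{t,u}$.

Left and right contacts form disjoint closed subsets of $(s,\infty)$. Thus $A_s[u,v]$ is finite for $u>s$. Splitting $[u,v]$ in two changes the total count by at most one.

The function $G_{s,\cdot}$ is continuous and strictly increasing, and we call its value the *scale*. Write $n_s(y,y')$ for the number of alternations over $s$ between the scales $y$ and $y'$, taken to be zero if $y>y'$.

The next two lemmas are proved in Appendix A.

**Lemma 1.** *For $z\in\overline{\mathbb H}\setminus\{0\}$, we have $\mathbf P(G_{0,T_z}>y)\le C(|z|/y)^{1-a}$.*

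**Lemma 2.** *For $T<\infty$ and $0<\eta<1$ there is a constant $K$ for which the following holds almost surely. If $s<t\le T$ and $\delta=\sqrt{t-s}$ is small enough, then*
$$A_s[t,v]\ge n_t(\delta^{1-\eta},1)-K,\qquad\text{where } G_{t,v}=1 .$$

#### 3.2.2 Counting alternations

**Lemma 3.** *Let $r\in(\frac12,1]$. For finite stopping times $s<u$, on the event $y:=G_{s,u}\le y'$,*
$$\mathbf E\big[w^{n_s(y,y')}\mid\mathcal F_u\big]\le C(y/y')^h .$$
*For fixed $y\le y'$, we also have $\mathbf E\big[w^{n_s(y,y')}\mid\mathcal F_s\big]\ge c(y/y')^h$. The constants are locally uniform in $r\in(\frac12,1)$.*

*Proof.* By the strong Markov property we may take $s=0$. The processes $|O^\pm-W|/\sqrt\kappa$ are Bessel processes of dimension $1+a>1$, so $dO^\pm=2\,du/(O^\pm-W)$ holds through the contacts.

Put $U=(W-O^-)/G$ and $S=\log G$. Then $dS=2\,du/(G^2U(1-U))$, and in the time $S$,
$$dU=(1-2U)\,dS+\sqrt{2a^{-1}U(1-U)}\,dB_S .$$
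Left and right contacts are the visits of $U$ to $0$ and $1$.

By Euler's transformation,
$$\varphi(v)={}_2F_1(a-r,\,a+r-1;\,a;\,v)=(1-v)^{1-a}\,{}_2F_1(r,\,1-r;\,a;\,v).$$
This function is smooth and positive on $[0,1)$, where it solves
$$a^{-1}v(1-v)\varphi''+(1-2v)\varphi'+h\varphi=0 .$$
Moreover $\varphi(0)=1$, and Gauss's formula gives
$$\varphi(1)=\frac{\Gamma(a)\Gamma(1-a)}{\Gamma(r)\Gamma(1-r)}=w .$$

Suppose first that $r<1$. Starting at scale $y$, wait for $U$ to hit $1$, then $0$, then $1$, and so on. Let $k_S$ count the completed stages. It differs from the number of alternations by at most one. Put $\tilde U=U$ when $k_S$ is even and $\tilde U=1-U$ otherwise. Since $\varphi(1)=w\varphi(0)$, the process
$$e^{hS}w^{k_S}\varphi(\tilde U_S)$$
is a continuous local martingale. The stages after the first have independent, identically distributed, positive durations. Hence $k_S$ has all exponential moments, and the process is a martingale. Both bounds follow because $\varphi$ is bounded above and below.

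If $r=1$, then $w=0$ and $h=1-a$. The martingale of the first stage gives
$$\mathbf P(\text{no right contact between scales } y\text{ and }y')\ge(y/y')^h\,\mathbf E\varphi(U),$$
with $U$ evaluated at scale $y$. Its law there is symmetric under $U\mapsto1-U$, so $\mathbf E\varphi(U)\ge c$.

For the upper bound, the absence of alternations forces one of the points $O^\pm_{0,u}$ to survive until scale $y'$. Both points are within $y$ of $W_u$, so Lemma 1 and (C3) apply. ∎

#### 3.2.3 Approaching a point

For $z\in\mathbb H$, let $\tau_z(\epsilon)$ be the first time that $\Upsilon=\epsilon$, or $\infty$ if there is none. In the time $\rho=\log(\Upsilon_0/\Upsilon)$, Itô's formula gives
$$d\log Y=-\frac{d\rho}{2\sin^2\theta},\qquad d\theta=\frac{1-a}{a}\cot\theta\,d\rho+a^{-1/2}dB_\rho. \tag{3.4}$$
In the original time, $d(Y^2)=-4\sin^2\theta\,du$.

Put $b=r+a-1$. Then $b(b+1-2a)=ah$ and $b(b+2-2a)=2ax$, so
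$$M=Y^h\,\Upsilon^{-x}\sin^b\theta$$
is a local martingale. Under the law $\mathbf P^*_z$ obtained by weighting with $M$,
$$d\theta=\frac ra\cot\theta\,d\rho+a^{-1/2}dB_\rho .$$
Since $r>\frac12$, this diffusion never reaches $0$ or $\pi$. Its invariant density is proportional to $\sin^{2r}\theta$. For $\tau=\tau_z(\epsilon)$ and nonnegative $\mathcal F_\tau$-measurable $F$, Girsanov's theorem therefore gives
$$\mathbf E[M_\tau F;\ \tau<\infty]=M_0\,\mathbf E^*_z[F]. \tag{3.5}$$

**Proposition 4.** *Let $r\in(\frac12,1]$. Uniformly for $z$ in a compact subset of $\mathbb H$ and $\epsilon\le\operatorname{Im}z$,*
$$\mathbf E\big[w^{n_\tau(Y_\tau,1)};\ \tau<\infty\big]\asymp\epsilon^{2\Delta_{r,0}},\qquad 
\mathbf E\big[|Z_\tau|^h;\ \tau<\infty\big]\asymp\epsilon^{2\Delta_{r,0}} .$$

*Proof.* By Lemma 3, the first expectation is comparable to $\mathbf E[Y_\tau^h;\tau<\infty]$. By (3.5), this and the second expectation equal $M_0\epsilon^x\,\mathbf E^*_z[\sin^{-q}\theta_\tau]$, with $q=b$ and $q=b+h=rb/a$ respectively. Both values of $q$ lie in $(0,1]$, so it suffices to bound $\mathbf E^*_z[1/\sin\theta_\tau]$.

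The process $\sin\theta$ is a one-dimensional diffusion, so this expectation is nonincreasing in $\sin\theta_0$. Its average over the invariant law is finite and independent of $\rho$. It is therefore bounded when $\sin\theta_0$ is bounded below. ∎

We also need the typical behaviour under $\mathbf P^*_z$. The invariant mean of $1/(2\sin^2\theta)$ is $\alpha$, so the ergodic theorem applies to (3.4).

For $0<q<2r-1$, the drift of $\sin^{-q}\theta$ is
$$\frac{q}{2a}\big[(q+1-2r)\cot^2\theta+1\big]\sin^{-q}\theta,$$
which is bounded above. Hence $\mathbf P^*_z(\sup_{\rho\le k}\sin^{-q}\theta>k^3)\le Ck^{-2}$. With Borel–Cantelli, we obtain almost surely
$$|\log Y-\alpha\log\Upsilon|+|\log\sin\theta|=o(\rho). \tag{3.6}$$

#### 3.2.4 The upper bound

It suffices to consider points $z_0\in E_\nu$ in a fixed compact subset of $\mathbb H$. Let $t$ be the first visit to $z_0$, and $s_k$ the first time that $\gamma$ comes within $e^{-k}$ of it. Then $s_k\uparrow t$.

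Take a grid of $O(e^{2k})$ points, one of which, $z$, lies within $e^{-k-5}$ of $z_0$. For large $k$, the point $z$ is unswallowed at time $s_{k+4}$, and (2.1) gives
$$\tau_z(4e^{-k})\le s_k\le\tau_z(e^{-k}/4)<\tau_z(e^{-k}/8)\le t. \tag{3.7}$$
Fix $\eta>0$.

**Case $\nu\ge\nu_*$.** Take $r=r(\nu)$, so that $w\ge1$, and put $\tau=\tau_z(e^{-k}/4)$. By (3.4), $Y^2$ at least halves when $\Upsilon$ halves. Thus $t-\tau\ge Y_\tau^2/8$, and (3.3) gives $G_{\tau,t}\ge Y_\tau$.

Let $v$ be the time with $G_{\tau,v}=1$. By (C1),
$$A(z_0,e^{-k})\le n_\tau(Y_\tau,1)+1+A_t[v,t+1].$$
By (3.3), $v-t$ stays bounded below as $k\to\infty$, so the last term stays bounded.

Mark a grid point if $\tau<\infty$ and $n_\tau(Y_\tau,1)\ge(\nu-\eta)k$. Then $z$ is marked for all large $k$. By Proposition 4, a given grid point is marked with probability at most $Ce^{-kx}w^{-(\nu-\eta)k}$.

**Case $\nu<\nu_*$.** Take $r\in(a,1)$, so that $0<w<1$ and $0<h<1-a$, and put $\tau=\tau_z(4e^{-k})$. The curve might make a long excursion between $\tau$ and $t$, so we select suitable values of $k$.

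For infinitely many $k$,
$$G_{s_k,t}\le k^2\,G_{s_k,s_{k+1}} .$$
Otherwise (C3) would give $G_{s_{k+1},t}\ge(1-k^{-2})G_{s_k,t}$ for all large $k$, contradicting $G_{s_k,t}\to0$. For these $k$, since $s_{k+1}<T_z$, we have $G_{\tau,t}\le2k^2G_{\tau,T_z}$. By (C1),
$$A(z_0,e^{-k})\ge A_\tau[t,t+1]\ge\hat n:=n_\tau(2k^2G_{\tau,T_z},1).$$

Lemma 3, then Lemma 1 with $h<1-a$, then Proposition 4 give
$$\mathbf E[w^{\hat n};\tau<\infty]\le Ck^2\,\mathbf E[G_{\tau,T_z}^h;\tau<\infty]\le Ck^2\,\mathbf E[|Z_\tau|^h;\tau<\infty]\le Ck^2e^{-kx}.$$
Mark a grid point if $\tau<\infty$ and $\hat n\le(\nu+\eta)k$. Then $z$ is marked for infinitely many $k$. A given grid point is marked with probability at most $Ck^2e^{-kx}w^{-(\nu+\eta)k}$.

**Conclusion.** In both cases, the expected number of marked points is at most
$$Ck^2\exp\big[k(2-x-\nu\log w+\eta|\log w|)\big].$$
Covering by discs centred at the marked points and letting $\eta\to0$ gives $\dim E_\nu\le2-x-\nu\log w$. If this number is negative, Borel–Cantelli shows that $E_\nu$ is empty. Take $r=r(\nu)$, or let $r\uparrow1$ when $\nu=0$.

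#### 3.2.5 The lower bound

Fix $\nu$ with $f=f(\nu)>0$. Take $r=r(\nu)$ and put $\mu=\nu/\alpha$. For $r<1$, (2.3) and (3.1) show that $\mu=-dh/d\log w$.

**Step 1: a measure on times.** Let $\mathcal D=[0,1]\times[\frac12,1]$. For $z\in\mathcal D$ and an integer $k\ge1$, write $\tau=\tau_z(e^{-k})$ and $y_k=e^{-\alpha k}$. Given a nondecreasing function $\psi(j)=o(j)$, consider two events, one for the past and one for the future:

- **(P)** $\tau<\infty$, and $|\log Y_u-\alpha\log\Upsilon_u|+|\log\sin\theta_u|\le\psi(|\log\Upsilon_u|)$ for all $u\le\tau$.
- **(F)** $|n_\tau(y,1)-\mu\log(1/y)|\le\psi(\log(1/y))$ for all $y\in[y_k,1]$.

Set
$$\Xi_k(z)=M_\tau\mathbf 1_{(P)}\cdot y_k^{-h}\,w^{n_\tau(y_k,1)}\mathbf 1_{(F)} .$$
Let $m_k$ be the image of the measure $\Xi_k(z)\,d^2z$ on $\mathcal D$ under $z\mapsto\tau_z(e^{-k})$. We choose $\psi$ so that the mean mass of $m_k$ is bounded below.

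By (3.6) and Egorov's theorem, there is a $\psi$ for which (P) holds for all $k$ with $\mathbf P^*_z$-probability at least $\frac12$, on average over $z\in\mathcal D$.

For (F), let $\tilde{\mathbf P}$ have density proportional to $w^{n_\tau(y_k,1)}$. If $r=1$, then (F) holds $\tilde{\mathbf P}$-almost surely. If $r<1$, apply Lemma 3 with fugacity $w$ below the scale $e^{-j}$ and fugacity $we^{\vartheta}$ above it. For $|\vartheta|\le\vartheta_0$ and $j\le\alpha k$, this gives
$$\tilde{\mathbf E}\big[e^{\vartheta n_\tau(e^{-j},1)}\big]\le Ce^{j(\mu\vartheta+C\vartheta^2)} .$$
Taking $\vartheta=\pm\vartheta_0j^{-1/2}$, we obtain for $j\ge1$
$$\tilde{\mathbf P}\big(|n_\tau(e^{-j},1)-\mu j|>Lj^{3/4}\big)\le Ce^{-\vartheta_0Lj^{1/4}} .$$
Sum over the integers $j\le\alpha k$ and over $j=\alpha k$, with $L$ large, and use monotonicity in $y$. After enlarging $\psi$, we get $\tilde{\mathbf P}(F)\ge\frac12$.

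The Markov property, (3.5) and Lemma 3 now give $\mathbf E\,m_k(\mathbb R)\ge c$.

**Step 2: consequences of (P).** Write $X\lessapprox\delta^p$ if $X\le C_\eta\delta^{p-\eta}$ for every $\eta>0$, with deterministic constants independent of $k$ and $z$. Write $X\approx\delta^p$ if also $X\ge c_\eta\delta^{p+\eta}$.

Put $\delta_k=y_ke^{\psi(k)}$. On (P), for $u\le\tau$ and $\delta=\max(\sqrt{\tau-u},\delta_k)$,
$$Y_u\approx\delta,\qquad|Z_u|\approx\delta,\qquad\Upsilon_u\approx\delta^{1/\alpha}. \tag{3.8}$$
Indeed, (P) gives $\sin\theta\ge c_\eta Y^\eta$ up to time $\tau$. Integrating $d(Y^2)=-4\sin^2\theta\,du$ yields
$$\tfrac14(Y_u^2-Y_\tau^2)\le\tau-u\le C_\eta Y_u^{2-2\eta}.$$
Together with $\delta_ke^{-2\psi(k)}\le Y_\tau\le\delta_k$, this gives $Y_u\approx\delta$. The other two statements then follow from (P). The same inequalities confine $\tau$ to a fixed compact subinterval of $(0,\infty)$ for large $k$.

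**Step 3: the second moment.** For $\delta=2^j\delta_k$ with $j\ge0$, we claim that
$$\mathbf E\,(m_k\otimes m_k)\big\{s\le t:\ \delta/2<\max(\sqrt{t-s},\delta_k)\le\delta\big\}\lessapprox\delta^{f/\alpha}. \tag{3.9}$$
Fix $z,z'\in\mathcal D$, with times $s=\tau_z(e^{-k})$ and $t=\tau_{z'}(e^{-k})$. If $j\ge1$, put $u=s+\delta^2/16$ and $\delta'=\min(\delta,1)$. If $j=0$, put $u=s$ and $\delta'=y_k$. In both cases $u$ is a stopping time, and $n_s(y_k,\delta')$ is $\mathcal F_u$-measurable by (3.3).

Using (F) at the scale $\delta'$,
$$\Xi_k(z)\le\hat\Xi:=C_\eta\,M_s(z)\,y_k^{-h}\,w^{n_s(y_k,\delta')}\,\delta^{-\mu\log w-\eta}\,\mathbf 1_{s<\infty}.$$
The variable $\hat\Xi$ is $\mathcal F_u$-measurable. Lemma 3 and (3.5) give
$$\mathbf E\hat\Xi\le C_\eta\,\delta^{-h-\mu\log w-\eta}. \tag{3.10}$$

If $z'$ contributes to (3.9), then $t\ge u$ and $\max(\sqrt{t-u},\delta_k)\asymp\delta$. Hence $z'$ belongs to the $\mathcal F_u$-measurable set $\mathcal B\subset\Omega_u$ of points satisfying (3.8) at time $u$. Lemma 3 and optional stopping give
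$$\mathbf E[\Xi_k(z')\mathbf 1_{t\ge u}\mid\mathcal F_u]\le CM_u(z')\lessapprox\delta^{h-x/\alpha}\qquad\text{for }z'\in\mathcal B .$$

The set $g_u(\mathcal B)$ lies in a disc of radius $\lessapprox\delta$. On it, $|(g_u^{-1})'|=\Upsilon_u/Y_u\lessapprox\delta^{1/\alpha-1}$. Thus $\mathcal B$ has area $\lessapprox\delta^{2/\alpha}$.

Integrate over $z'$, multiply by (3.10), and integrate over $z$. The resulting exponent is $(2-x)/\alpha-\mu\log w=f/\alpha$. This proves (3.9).

**Step 4: the limit set.** Fix $0<q<f/(2\alpha)$. By (3.9), the masses of $m_k$ are bounded in $L^2$, and
$$\sup_k\ \mathbf E\iint\max(|t-s|,\delta_k^2)^{-q}\,dm_k\,dm_k<\infty .$$
The Paley–Zygmund and Markov inequalities show that, with positive probability, a subsequence has masses bounded above and below and bounded energies. A weak limit $m$ is then nonzero and has finite $q$-energy. Its support $\mathcal T$ has dimension at least $q$.

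Let $t\in\mathcal T$. There are $k_j\to\infty$ and $z_j\to z\in\mathcal D$ such that $\Xi_{k_j}(z_j)>0$ and $t_j=\tau_{z_j}(e^{-k_j})\to t$. Passing to the limit in (3.8) and (2.1) shows that, for every $s<t$,
$$z\in\Omega_s,\qquad\operatorname{dist}(z,\partial\Omega_s)\approx(t-s)^{1/(2\alpha)}. \tag{3.11}$$
Hence $z=\gamma(t)$, and $t$ is the first visit to $z$.

Moreover $|\gamma(t)-\gamma(s)|\ge c_\eta(t-s)^{1/(2\alpha)+\eta}$ for all $s<t$. The inverse of $\gamma$ on $\gamma(\mathcal T)$ is thus Hölder of every order below $2\alpha$. This gives $\dim\gamma(\mathcal T)\ge2\alpha q$.

**Step 5: the depth of the limit points.** Keep this notation, and let $s$ be the first time that $\gamma$ comes within $\epsilon$ of $z$. By (3.11),
$$\delta:=\sqrt{t-s}=\epsilon^{\alpha+o(1)}.$$
Take $j$ large, depending on $\epsilon$, and define $v_j$ by $G_{t_j,v_j}=1$. Then
$$A(z,\epsilon)=A_s[t_j,v_j]+O(1),$$
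with an error bounded independently of $\epsilon$. Indeed, the contacts over $s$ in a small neighbourhood of $t$ are all on one side. Also $v_j-t$ is bounded below by (3.3), and the contacts after $v_j$ are contacts over $t$.

One of the points $O^\pm_{s,t_j}$ is at distance at least $G_{s,t_j}/2\ge\delta$ from $W_{t_j}$. By (C3), no later contact over $s$ can occur on that side while $G_{t_j,\cdot}<\delta$. Combining this with (C1) and Lemma 2,
$$n_{t_j}(2\delta^{1-\eta},1)-K\le A_s[t_j,v_j]\le n_{t_j}(\delta,1)+1 .$$
Apply (F) to both ends, then let $\epsilon\to0$ and $\eta\to0$. We get $A(z,\epsilon)/\log(1/\epsilon)\to\alpha\mu=\nu$. Thus $\gamma(\mathcal T)\subset E_\nu$.

**Step 6: a zero–one law.** The event $\{\dim(E_\nu\cap\gamma[0,T])\ge2\alpha q\}$ is determined by $W$ on $[0,2T]$ and increases with $T$. By scaling, its probability does not depend on $T$, and we have shown that it is positive. By Blumenthal's law it equals one. Letting $q\uparrow f/(2\alpha)$ completes the proof of Theorem 1. ∎

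## 4 Other geometric objects: the perimeter with inner bubbles

### 4.1 Definition and result

We return to the lattice. Each box of an $H\times V$ rectangle holds two quarter-circles, in one of two states. A configuration with $\ell$ closed loops has weight $\beta^\ell$.

As in [1], the boundary is closed by half-circles, except for one or two defects running from top to bottom. Orient the defects downwards. If there are two, consider the one that has the other on its left. Let $N_H$ be its number of quarter-circles.

A box visited by this defect is *single* or *double* according to the number of visits. Flipping all double left boxes splits the defect into an open path and some closed loops. The path is the left-biased external perimeter. The loops that pass through a single left box are the *inner bubbles* of [1].

Let $N_{EP3}$ be the total number of quarter-circles in the path and the inner bubbles. The extrapolations of [1, §4.3.2] suggested that this is a fixed fraction of the hull.

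**Theorem 2.** *For every $0<\beta<2$,*
$$\frac{\beta}{2(2+\beta)}\,\mathbf EN_H-C_\beta(H+V)\ \le\ \mathbf EN_{EP3}\ \le\ \mathbf EN_H .$$
*In particular, $\mathbf EN_{EP3}\asymp\mathbf EN_H$ for bounded aspect ratios. The finite-size dimensions $\log\mathbf EN/\log R$ of the two objects differ by $O(1/\log R)$, where $R=\sqrt{HV}$.*

The proof uses neither positive association nor a scaling limit. It therefore applies to $\mathcal{LM}(3,5)$, the model displayed in that section of [1].

### 4.2 Technical issues

Flips preserve the number of quarter-circles, which gives the upper bound.

For the lower bound, let $S_L,S_R,D_L,D_R$ be the *expected* numbers of single and double, left and right boxes. Let $B$ be the expected number of boxes shared with the second defect. These are the red bonds, and they are single left boxes. With one defect, $B=0$. By definition, $\mathbf EN_{EP3}\ge S_L$.

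Consider a single box whose other quarter-circle lies on a closed loop. Flipping it splices that loop into the defect. The box becomes double, and its centre changes side. This operation is a bijection onto the configurations in which the box is double on the opposite side. It removes one loop and preserves the endpoints of the defects. Summing over boxes,
$$S_L-B=\beta D_R,\qquad S_R=\beta D_L. \tag{4.1}$$

The defect turns right in left boxes and left in right boxes. It is a simple curve that enters and exits pointing down, so its total turning is zero. The boundary half-circles contain $O(H+V)$ quarter-circles. Therefore
$$S_L+2D_L=S_R+2D_R+O(H+V).$$
With (4.1), this becomes
$$(2-\beta)(D_R-D_L)=B+O(H+V),$$
so $D_L\le D_R+O(H+V)$. Consequently,
$$\mathbf EN_H=(2+\beta)(D_L+D_R)+B+O(H+V)\le2(2+\beta)D_R+B+O(H+V).$$
Multiplying by $\beta/(2(2+\beta))<1$ bounds the right side by $\beta D_R+B+O(H+V)=S_L+O(H+V)$. This proves the lower bound.

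Finally, the perimeter crosses the rectangle, so $N_{EP3}\ge V$. For bounded aspect ratios, this absorbs the error term. ∎

## Appendix A: Two estimates on swallowed points

**Proof of Lemma 1.** By Itô's formula, $\operatorname{Re}\big[(-iZ_u)^{1-a}\big]$ is a local martingale. It is nonnegative and comparable to $|Z_u|^{1-a}$.

Assume $|z|<y$. Let $\sigma$ be the minimum of $T_z$ and the first time that $|Z|=y$. Optional stopping gives
$$\mathbf P(\sigma<T_z)\le C(|z|/y)^{1-a}.$$
The drift of $|Z|^2$ is $\kappa+4\cos2\theta\ge\kappa-4>0$. Before $\sigma$ we have $|Z|^2\le y^{1+a}|Z|^{1-a}$. Optional stopping therefore also gives
$$\mathbf E\sigma\le Cy^{1+a}|z|^{1-a}.$$
By (3.3) and Doob's inequality, $\mathbf EG_{0,\sigma}^2\le C\,\mathbf E\sigma$. Chebyshev's inequality now bounds $\mathbf P(G_{0,\sigma}>y)$ by $C(|z|/y)^{1-a}$. Adding the two probabilities proves the lemma. ∎

**Proof of Lemma 2.** Let $\varepsilon=2^{-j}$. Consider the $O(\varepsilon^{-2})$ intervals $[s',t']$ with $s'\in\varepsilon^2\mathbb Z\cap[0,T]$ and $t'=s'+2\varepsilon^2$. By (3.3) and Lévy's modulus of continuity, almost surely all of them satisfy
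$$G_{s',t'}\le\varepsilon^{1-\eta/2} \tag{A.1}$$
once $j$ is large.

Fix one interval and condition on $\mathcal F_{t'}$, assuming (A.1). Both gaps between $s'$ and $t'$ are then at most $\varepsilon^{1-\eta/2}$. Follow the successive alternations over $t'$ beyond the scale $y=\varepsilon^{1-\eta}/4$.

At a left contact, $O^+_{t',\cdot}$ is at distance at least $y$ from $W$. By (2.2), it is swallowed together with $O^+_{s',\cdot}$, except with conditional probability at most $C\varepsilon^{\eta(2a-1)/2}$. When the two are swallowed together, the right gap closes. The left gap is symmetric.

Hence, for some $K=K(\eta)$, the probability that a gap is still open after $K$ alternations is at most $C\varepsilon^3$. By Borel–Cantelli, this happens for none of the intervals once $j$ is large.

Now let $s<t$, with $\delta=\sqrt{t-s}\in(\varepsilon/2,\varepsilon]$. Choose an interval $[s',t']$ containing $[s,t]$. By (A.1), (C1) and (C3), every contact over $t$ beyond the scale $\delta^{1-\eta}\ge2y$ is a contact over $t'$ beyond the scale $y$.

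After $K$ such alternations, the gaps between $s'$ and $t'$ have closed, and so have the smaller gaps between $s$ and $t$. By (C2), all later contacts over $t$ are contacts over $s$. This proves the lemma. ∎
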